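\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Branching algebras and their multiplicities]
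{Branching algebras are determined by their multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a branching algebra can be recovered from its Hilbert
function and the property of unique factorization, under a size
condition on the pair of semisimple groups. In particular, the only
finitely generated factorial algebra whose Hilbert function is the Weyl
dimension formula is the flag algebra. The result also applies to tensor
products, to the classical symmetric pairs and to Kronecker coefficients,
with no restriction on highest weights.
\end{abstract}

\maketitle

\section{Introduction}

A branching algebra assembles all the multiplicity spaces for a pair of
groups into one multigraded ring, whose Hilbert function is the branching
rule. Much of what is known about these rings comes from degenerating them
to semigroup rings. This was done for flag algebras in \cite{GL,Ca}, and
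for classical symmetric pairs in a stable range in \cite{HJLTW}. Kim and
Lee \cite{KL} showed that the stable Pieri algebras of the orthogonal and
symplectic groups degenerate to Hibi rings, and asked for a uniform theory
of the classical branching and Pieri algebras (see also \cite{HKL}). More
recently, several families of branching algebras have been identified with
upper cluster or Laurent phenomenon algebras (\cite{Fr,Fe}).

\medskip
A degeneration keeps the multiplicities, but it usually destroys unique
factorization. We prove that nothing else is lost: the multiplicities and
unique factorization together determine the algebra. This is far from
true for graded rings in general. For example, $\C[x_1,\dots,x_5]$ and
$\C[x_1,\dots,x_5,y]/(\sum x_i^2)$, with $\deg y=2$, are factorial and
have the same Hilbert function.

\medskip
Let $G$ and $H$ be simply connected complex semisimple groups, with Lie
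algebras $\fg,\fh$ and maximal unipotent subgroups $U_G,U_H$. Let
$\iota:H\to G$ be a homomorphism with finite kernel. Its {\em branching
algebra} is
\[
\fB(\iota)=\bigl(\C[G/U_G]\otimes\C[H/U_H]\bigr)^H\cong\C[G/U_G]^{U_H}.
\]
It is graded by pairs $(\lambda,\mu)$ of dominant weights. If $V_\lambda$
and $V^H_\mu$ are the corresponding irreducible modules, then the
dimension of the $(\lambda,\mu)$ component is the multiplicity of
$(V^H_\mu)^*$ in $V_\lambda$. Following Dynkin \cite{Dy}, we call
$\iota':H\to G$ {\em linearly equivalent} to $\iota$ if each $V_\lambda$
has isomorphic restrictions along $\iota$ and $\iota'$.

We say that $\iota$ satisfies the {\em size condition} if every element
of $\iota(H)$ which is not central in $G$ has a fixed space of codimension
at least $19$ in $\fg/\fh$.

\bigskip\noindent{\bf MAIN THEOREM.} {\em Assume that $\iota$ satisfies
the size condition. Let $A$ be a finitely generated commutative
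$\C$-algebra which is a unique factorization domain, is graded by pairs of
dominant weights, and has the same Hilbert function as $\fB(\iota)$.
\begin{enumerate}
\item[(a)] There is a graded isomorphism $A\cong\fB(\iota')$ for some
$\iota'$ linearly equivalent to $\iota$.
\item[(b)] If all simple factors of $G$ have type $A$, $B$ or $C$, or if
$\iota$ is a diagonal embedding $H\to H^m$, then $A\cong\fB(\iota)$.
\end{enumerate}}

\bigskip\noindent No group is assumed to act on $A$, and nothing is assumed
about the degrees of its generators or relations. Every $\fB(\iota')$ in
(a) satisfies the hypotheses, so (a) is a classification. The size
condition is vacuous for $H=1$, which gives the following.

\bigskip\noindent{\bf Characterization of the flag algebra.} {\em Let $A$
be a finitely generated factorial $\C$-algebra graded by the dominant
weights of $G$. If $\dim A_\lambda=\dim V_\lambda$ for all $\lambda$, then
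$A\cong\C[G/U_G]$.}

\bigskip
The size condition also holds for all classical symmetric pairs with large
enough parameters (taking derived groups), and for
$\SL_p\times\SL_q\to\SL_{pq}$ with $p,q\geq5$. In the last case the
multiplicities are Kronecker coefficients, so the theorem applies where no
combinatorial rule is known. The condition excludes small pairs, and pairs
such as $\Spin_{n-1}\subset\Spin_n$. We do not know whether it can be
dropped. The theorem concerns full branching algebras; the Pieri algebras
of \cite{KL} are recovered as subalgebras of these.

\medskip
The proof reconstructs the group from $A$. Each simple root gives a face
of the grading cone, and hence a derivation of a function field attached
to $A$. Unique factorization forces these derivations to satisfy the Serre
relations up to terms of lower order. The components of $A$ are the
rational solutions of certain linear differential systems. We show that
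the full solution spaces of these systems form a flag algebra, and that
$A$ is the ring of invariants of the differential Galois group. This gives
a numerical criterion for a factorial algebra to be a ring of invariants
of a flag algebra (Theorem \ref{recognition}).

\medskip
The closest earlier result known to us is the theorem of Occhetta, Sol\'a
Conde, Watanabe and Wi\'sniewski \cite{OSWW}: a Fano manifold whose
elementary contractions are smooth $\mathbb P^1$-fibrations is a complete
flag manifold (see also \cite{WW}). Here smoothness is not assumed, and
quotients of flag manifolds are allowed. The reduction to rank three
parallels Tits' local approach to buildings \cite{Ti}. Lifting syzygies is
the usual method for Poincar\'e--Birkhoff--Witt theorems (\cite{BG}), and
the use of Kostant's theorem for overdetermined systems goes back at least
to \cite{BCEG}. The related problem of recovering a subgroup from the
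dimensions of its invariants was studied in \cite{LP}.

\medskip
Section 2 collects the background we need. In Section 3 we introduce the
numerical condition, and in Section 4 we construct the differential
systems. Section 5 determines the structure of the algebras satisfying the
condition. In Section 6 we prove the Main Theorem and apply it to the
classical groups.

\section{Preliminaries}

\subsection{The flag algebra}\label{flag}
Let $G$ be simply connected and semisimple, with Borel subgroup $B$ and
maximal unipotent subgroup $U\subset B$. Let $\alpha_i$ $(i\in I)$ be the
simple roots, $Q\subset P$ the root and weight lattices, and $P^+$ the set
of dominant weights. We write
$\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$. For $J\subset I$, let
$P_J\supset B$ be the parabolic subgroup whose Levi factor has the simple
roots $\alpha_j$, $j\in J$.

The flag algebra $\C[G/U]=\bigoplus_{\lambda\in P^+}H^0(G/B,L_\lambda)$ is
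finitely generated and factorial. Its $\lambda$ component is
$V_\lambda^*$, and the product of the $\lambda$ and $\mu$ components is
the whole $\lambda+\mu$ component. Let $\fn$ be the Lie algebra generated
by the negative simple root vectors $f_i$, and let $\cU$ be its enveloping
algebra. Then
\begin{equation}\label{pres}
V_\lambda=\cU\Big/\sum_i\cU f_i^{\lambda_i+1}.
\end{equation}
Thus $V_\lambda^*\subset\cU^*$, and the product in $\C[G/U]$ is dual to
the coproduct of $\cU$.

For a lattice $Q\subset\Lambda\subset P$, let $R_\Lambda$ be the sum of
the components with degrees in $\Lambda$. It equals $\C[G/U]^Z$, where $Z$
is the central subgroup annihilated by $\Lambda$. A graded automorphism of
$R_\Lambda$ induces an automorphism of $G/B$ fixing the Picard group, and
this comes from $G$ (\cite{De}). Hence the group of graded automorphisms
is generated by $G/Z$ and the central torus $\Hom(\Lambda,\C^\times)$.

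\begin{lemma}\label{rigid}
Let $k\supset\C$ be an algebraically closed field. Let $F$ be a
commutative $\Lambda$-graded $k$-algebra with a decreasing multiplicative
filtration by graded subspaces, finite on each component. If
$\gr F\cong k\otimes R_\Lambda$ as $\Lambda$-graded algebras, then
$F\cong k\otimes R_\Lambda$.
\end{lemma}

\begin{proof}
The Rees algebra $\cR$ is finitely generated and flat over $k[t]$. Its
fibre is $\gr F$ at $0$ and $F$ elsewhere. Fix a regular dominant
$\nu\in\Lambda$. Put $X=\operatorname{Proj}\bigoplus_n\cR_{n\nu}$, and let
$\cL_\lambda$ be the sheaf defined by $\bigoplus_n\cR_{\lambda+n\nu}$.
These are flat over the line and restrict to $G/B$ and $L_\lambda$ at $0$.

It follows that, near $0$, the family $X$ is smooth, the $\cL_\lambda$ are
invertible, and the maps
$\cL_\lambda\otimes\cL_\mu\to\cL_{\lambda+\mu}$ are isomorphisms. For
dominant $\lambda$ the higher cohomology of $L_\lambda$ vanishes, so near
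$0$ the fibres of $\cR_\lambda$ are the spaces of sections of
$\cL_\lambda$ on the fibres of $X$. The action of $k^\times$ on $\cR$
extends these statements to the whole line.

Since $H^1(G/B,T_{G/B})=0$ (\cite{Bo}), $X$ is trivial over an \'etale
neighbourhood of $0$. The Picard group of $G/B$ is discrete, so
$\cL_\lambda$ restricts to $L_\lambda$ on the fibres there. Hence
$F\cong\bigoplus_{\lambda\in\Lambda}H^0(G/B,L_\lambda)$.
\end{proof}

\subsection{Syzygies}
Let $T$ be the free associative algebra on the $f_i$. For $i\neq j$ put
$c_{ij}=-\langle\alpha_j,\alpha_i^\vee\rangle$ and
$s_{ij}=(\ad f_i)^{c_{ij}+1}f_j$. Then $\cU=T/\fr$, where $\fr$ is the
ideal generated by the $s_{ij}$.

\begin{lemma}\label{syz}
\begin{enumerate}
\item[(a)] Let $E=\bigoplus_{i\ne j}T\otimes T$, and let $d:E\to T$ send
$x\otimes y$ in the $(i,j)$ summand to $xs_{ij}y$. The bimodule $\ker d$
is generated by the elements $d(p)q-p\,d(q)$ with $p,q\in E$, together
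with elements each involving at most three indices from $I$.
\item[(b)] For $\lambda\in P^+$, the kernel of
$\bigoplus_i\cU\to\cU$, $(x_i)\mapsto\sum x_if_i^{\lambda_i+1}$, is
generated by elements each involving at most two indices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $N=\ker d$, and let $N_0$ be spanned by the $d(p)q-p\,d(q)$.
Modulo $N_0$ we have $\fr E=E\fr$. Since $\fr$ is a free right $T$-module,
$N\cap E\fr=N\fr\subset N_0$. Therefore
\[
N/N_0\cong\ker\Bigl(\bigoplus_{i\ne j}\cU\otimes\cU\to\fr/\fr^2\Bigr).
\]
Now $\fr/\fr^2$ is the second syzygy in the minimal bimodule resolution of
$\cU$. So this kernel is generated in the weights of
$\operatorname{Tor}^{\cU}_3(\C,\C)=H_3(\fn)$ and the weights of any
redundant $s_{ij}$. By Kostant's theorem \cite{Ko}, the weights of
$H_3(\fn)$ are $w\rho-\rho$ with $w$ of length three. These involve at
most three simple roots.

(b) By the resolution of \cite{BGG}, the kernel is generated in the
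weights $w(\lambda+\rho)-(\lambda+\rho)$ with $w$ of length two.
\end{proof}

We shall combine this with an elementary principle. Let $d$ be a filtered
linear map between spaces with exhaustive increasing filtrations indexed
by $\Z_{\geq0}$. Induction on the filtration degree shows:

\medskip\noindent{\bf (L)} {\em $\gr(\im d)=\im(\gr d)$ if and only if
every homogeneous element of $\ker(\gr d)$ is the leading term of an
element of $\ker d$.}

\subsection{The canonical degree}
Let $C$ be a finitely generated normal domain over a field $k$ of
characteristic zero, graded by $\Z_{\geq0}^m$ with $C_0=k$. Let $\omega_C$
be the module of top differential forms on the smooth locus. If $\omega_C$
is free, as it is when $C$ is factorial, we denote the degree of its
homogeneous generator by $\delta(C)$. The next lemma is standard
(compare \cite{BC}).

\begin{lemma}\label{delta}
The degree $\delta(C)$ is determined by the Hilbert function of $C$.
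\end{lemma}

\begin{proof}
By specializing the grading we may assume $m=1$. Let $h(q)$ be the Hilbert
series, let $n=\dim C$, and let $S\subset C$ be a graded Noether
normalization. Then $\omega_C=\Hom_S(C,\omega_S)$, and the higher
$\operatorname{Ext}_S(C,\omega_S)$ are supported in codimension at least
two. So $q^{\delta(C)}h(q)-(-1)^nh(q^{-1})$ has a pole of order at most
$n-2$ at $q=1$. This gives
$h(e^{-t})=ct^{-n}\bigl(1+\delta(C)t/2+O(t^2)\bigr)$ with $c\neq0$.
\end{proof}

\subsection{Differential fields}\label{diff}
Let $K\supset\C$ be a field with finitely many $\C$-linear derivations
$\partial_i$, which need not commute. Let $\cT$ be the ring having the
words in the symbols $\partial_i$ as a left $K$-basis, with
$\partial_ic=c\,\partial_i+\partial_i(c)$ for $c\in K$. Let $L\supset K$
be a field to which the derivations extend, and let $K_0$ and $L_0$ be the
fields of common constants. Let $M$ be a $\cT$-module of finite dimension
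over $K$. We use the following facts from Picard--Vessiot theory; see
\cite{Ta,AM} for this generality.

\begin{enumerate}
\item[(D1)] The map $L\otimes_{L_0}\Hom_{\cT}(M,L)\to\Hom_K(M,L)$ is
injective.
\item[(D2)] The map $K\otimes_{K_0}L_0\to L$ is injective, and its image
has no proper nonzero ideal stable under the $\partial_i$.
\item[(D3)] If $K_0=\C$, then there is an extension $L$ with $L_0=\C$ such
that $\dim_\C\Hom_{\cT}(M,L)=\dim_KM$ and $L$ is generated over $K$ by the
images of these homomorphisms. The group $\Gamma$ of automorphisms of
$L/K$ commuting with the $\partial_i$ is a linear algebraic group. We have
$L^\Gamma=K$, and every character of $\Gamma$ has an eigenvector in $L$.
\end{enumerate}

\section{The local Weyl condition}

Until Section 6, $A$ denotes a finitely generated factorial $\C$-algebra
graded by $P^+$, with $A_0=\C$. For $J\subset I$, let $A^J$ be the sum of
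the $A_\lambda$ with $\lambda_j=0$ for all $j\in J$. Every factor of a
nonzero element of $A^J$ lies in $A^J$. Let $A(J)$ be the graded ring
obtained from $A$ by inverting the nonzero homogeneous elements of $A^J$.
Its degree zero part $K_J$ is a field. We put $K=K_\emptyset$, and we
abbreviate $\{i\}$ to $i$.

A weight $\lambda$ is {\em $J$-dominant} if $\lambda_j\geq0$ for all
$j\in J$. In that case $V_{J,\lambda}$ denotes the irreducible module of
highest weight $\lambda$ for the Levi factor of $P_J$.

\medskip\noindent{\bf Definition.} The algebra $A$ satisfies the {\em
local Weyl condition} if there is a lattice $Q\subset\Lambda\subset P$,
containing all degrees of $A$, such that
\begin{equation}\label{W}
\dim_{K_J}A(J)_\lambda=\dim V_{J,\lambda}
\end{equation}
whenever $|J|\leq3$ and $\lambda\in\Lambda$ is $J$-dominant.

\begin{lemma}\label{numerical}
The local Weyl condition depends only on the Hilbert function of $A$.
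\end{lemma}

\begin{proof}
Let $\Lambda^J=\{\lambda\in\Lambda:\lambda_j=0\text{ for }j\in J\}$. For
$\lambda\in\Lambda^J$, the equations \eqref{W} say that the degrees of
$A^J$ generate $\Lambda^J$. When this holds, the left side of \eqref{W} is
the rank of the finitely generated $A^J$-module
$\bigoplus_{\mu\in\lambda+\Lambda^J}A_\mu$. Grade this module and $A^J$ by
$\sum_i\mu_i$. The rank is then the limit at $q=1$ of the ratio of their
Hilbert series.
\end{proof}

\begin{prop}\label{model}
Let $H\subset G$ be a connected semisimple subgroup, and let $Z$ be its
intersection with the centre of $G$. If $H/Z$ acts generically freely on
$G/P_J$ whenever $|J|\leq3$, then $A=\C[G/U]^H$ satisfies the local Weyl
condition.
\end{prop}

\begin{proof}
The algebra $A$ is finitely generated and factorial (\cite{PV}). Let
$\Lambda$ consist of the weights trivial on $Z$. For $J$-dominant
$\lambda\in\Lambda$, the direct image of $L_\lambda$ on $G/P_J$ is an
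$H/Z$-equivariant vector bundle of rank $\dim V_{J,\lambda}$.

The polar divisor of an invariant rational section of this bundle is
$H$-stable. Since $H$ has no nontrivial characters, the divisor is cut out
by an element of $A^J$. So the invariant rational sections form exactly
$A(J)_\lambda$, and $K_J=\C(G/P_J)^H$. For a generically free action, an
equivariant bundle descends to the quotient of a dense open set. Its
invariant rational sections therefore have dimension equal to its rank
over the field of invariants.
\end{proof}

\section{The construction of a differential system}

In this section and the next, $A$ satisfies the local Weyl condition. By
\eqref{W} for $J=\emptyset$, the ring $A(\emptyset)$ is isomorphic to the
group algebra $K[\Lambda]$. We fix such an isomorphism, and use it to
regard each $A(J)_\lambda$ as a subspace of $K$.

For $|J|\leq 3$, choose a complement $\Lambda'$ to $\Lambda^J$ in
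$\Lambda$, and put $C_J=\bigoplus_{\lambda\in\Lambda'}A(J)_\lambda$. Then
$A(J)$ is a Laurent polynomial ring over $C_J$. So $C_J$ is a finitely
generated factorial $K_J$-algebra, graded by $(\lambda_j)_{j\in J}$. Its
Hilbert function is given by \eqref{W}, and its field of degree zero
fractions is $K$.

\subsection{The derivations}

\begin{lemma}\label{fields}
The field $K_i$ is algebraically closed in $K$, and $K/K_i$ has
transcendence degree one. Moreover
\[
\bigcap_{j\in J}K_j=K_J,\qquad \bigcap_{i\in I}A(i)_\lambda=A_\lambda .
\]
\end{lemma}

\begin{proof}
A homogeneous fraction $a/b$ in lowest terms lies in $A(J)$ if and only if
$b\in A^J$. This gives both equalities. If $a/b\in K^\times$ is algebraic
over $K_i$, then it is a root of a polynomial with coefficients in $A^i$
and nonzero constant term. Now $a$ and $b$ divide the two extreme
coefficients, so they lie in $A^i$. Finally, the Hilbert function of $C_i$
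grows linearly, so $C_i$ has dimension two.
\end{proof}

Choose a nonzero derivation $\partial_i$ of $K$ over $K_i$. It is unique
up to a factor in $K^\times$, and its field of constants is $K_i$. The
common constants of all the $\partial_i$ are $K_I=\C$. Let $\cT$ be as in
Section \ref{diff}. We filter it by word length, so that
$\gr\cT=K\otimes T$, with $f_i$ the leading term of $\partial_i$.

For $\lambda\in\Lambda$ with $\lambda_i\geq0$, the space $A(i)_\lambda$
has dimension $\lambda_i+1$ over $K_i$. Its Wronskian provides a monic
operator
\[
\Theta_{i,\lambda}\in K[\partial_i]\subset\cT
\]
of order $\lambda_i+1$, whose kernel in $K$ is $A(i)_\lambda$.

\subsection{The Serre relations}
By a {\em Lie element} of $\cT$ we mean a left $K$-linear combination of
the $\partial_i$ and their iterated commutators. Lie elements are closed
under commutators. Such an element $S$ acts as a derivation on every
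differential extension of $K$, and $[S,c]=S(c)$ for $c\in K$.

\begin{prop}\label{serre}
For $i\neq j$ there is a Lie element $S_{ij}\in\cT$, involving only
$\partial_i$ and $\partial_j$, which has leading term $s_{ij}$ and acts as
zero on $K$.
\end{prop}

\begin{proof}
Put $J=\{i,j\}$ and $C=C_J$, and let $C'\subset C$ be the part with
$\lambda_j=0$. Both rings are factorial. Let $G_J$ be the derived group of
the Levi factor of $P_J$. By \eqref{W}, $C$ and $C'$ have the Hilbert
functions of section rings of two flag varieties of $G_J$: the complete
one, and the one for the minimal parabolic subgroup attached to $j$. The
anticanonical classes of these varieties are $2\rho_J$ and
$2\rho_J-\alpha_j$. They lie in the root lattice, so the canonical modules
of the section rings are free, with generators in these degrees. Hence
$\dim C-\dim C'=2$. By Lemma \ref{delta}, the degree
$\beta=\delta(C')-\delta(C)\in\Lambda'$ agrees with $-\alpha_j$ on $J$. In
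particular $\beta_i=c_{ij}$.

Let $\omega$ and $\omega'$ be homogeneous generators of $\omega_C$ and
$\omega_{C'}$. Define a bracket of degree $\beta$ on the fraction field of
$C$ by
\[
\{a,b\}=\frac{da\wedge db\wedge\omega'}{\omega}.
\]
If $p\in C$ is prime, then $pC\cap C'$ is either $0$ or $pC'$. So $C'$ is
smooth at this prime, and the pullback of $\omega'$ has no pole along
$p=0$. Thus $\{C,C\}\subset C$.

Choose a nonzero $t\in C$ whose degree $\mu$ has $\mu_i=0$ and $\mu_j>0$.
For $u\in K$ put $X(u)=\{u,t\}/t$. This has degree $\beta$, and under our
identification $X$ is a derivation of $K$. It kills $K_j$. It is nonzero,
because $t$ and any $u\in K\setminus K_j$ are algebraically independent
over $C'$. So $X=\sigma\partial_j$ for some $\sigma\in K^\times$.

Let $u=a/b\in K_i$, where $a,b\in C$ are homogeneous with $i$-th degree
zero. Then
\[
X(u)=\frac{b\{a,t\}-a\{b,t\}}{b^2t}\in A(i)_\beta .
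\]
Write $\Theta_{i,\beta}=\sum_n\theta_n\partial_i^n$, and consider the Lie
element
\[
Y=\sum_n\theta_n(\ad\partial_i)^n(\sigma\partial_j).
\]
Its leading term is $\sigma s_{ij}$. For $u\in K_i$ we have
$Y(u)=\Theta_{i,\beta}(X(u))=0$. So $Y$ acts on $K$ as $\tau\partial_i$
for some $\tau\in K$, and we take $S_{ij}=\sigma^{-1}(Y-\tau\partial_i)$.
\end{proof}

\subsection{The modules $M_\lambda$}
Let $\cD$ be the quotient of $\cT$ by the two-sided ideal generated by the
$S_{ij}$. For $\lambda\in\Lambda\cap P^+$, put
\[
M_\lambda=\cD\Big/\sum_i\cD\,\Theta_{i,\lambda}.
\]
By \eqref{pres} there are natural surjections $K\otimes\cU\to\gr\cD$ and
$K\otimes V_\lambda\to\gr M_\lambda$.

\begin{prop}\label{pbw}
These surjections are isomorphisms.
\end{prop}

\begin{proof}
Define $\cU_J$, $\cD_J$ and $M_{J,\lambda}$ in the same way, using only
the indices in $J$. Suppose first that $|J|\leq3$. Each
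$u\in A(J)_\lambda$ is killed by $\Theta_{j,\lambda}$ for all $j\in J$. So
it defines a $\cD_J$-linear map $M_{J,\lambda}\to K$ with $1\mapsto u$. By
(D1), Lemma \ref{fields} and \eqref{W}, we get
$\dim_KM_{J,\lambda}\geq\dim V_{J,\lambda}$. Hence
\begin{equation}\label{small}
\gr M_{J,\lambda}=K\otimes V_{J,\lambda},\qquad
\gr\cD_J=K\otimes\cU_J\qquad(|J|\leq3).
\end{equation}
The second equality follows from the first by taking all $\lambda_j$
large.

Each $S_{ij}$ commutes with $K$. So there is a filtered bimodule map
\[
\tilde d:\bigoplus_{i\neq j}\cT\otimes_K\cT\to\cT,\qquad
x\otimes y\mapsto xS_{ij}y,
\]
where the filtration of each summand is shifted by the degree of $s_{ij}$.
Its associated graded map is $K\otimes d$, with $d$ as in Lemma
\ref{syz}(a). The syzygies $d(p)q-p\,d(q)$ lift to syzygies of $\tilde d$
of the same form. The syzygies involving at most three indices lift by
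\eqref{small} and (L). So all syzygies lift, and (L) gives
$\gr\cD=K\otimes\cU$.

Finally, consider the map $\bigoplus_i\cD\to\cD$ given by
$(x_i)\mapsto\sum x_i\Theta_{i,\lambda}$. By Lemma \ref{syz}(b), the
syzygies of its associated graded map are generated by those coming from
sets $J$ with $|J|\leq2$. These lift over $\cD_J$ by \eqref{small} and
(L), and hence over $\cD$. So $\gr M_\lambda=K\otimes V_\lambda$.
\end{proof}

\section{The structure of $A$}

Choose finitely many generators of the monoid $\Lambda\cap P^+$, and let
$M$ be the sum of the corresponding $M_\lambda$. Let $L$ and $\Gamma$ be
the field and the group attached to $M$ by (D3). The derivations $S_{ij}$
vanish on $K$ and on the generators of $L$, so they vanish on $L$. Thus,
for $\lambda\in\Lambda\cap P^+$,
\[
F_\lambda:=\{u\in L:\ \Theta_{i,\lambda}u=0\text{ for all }i\}
\cong\Hom_{\cT}(M_\lambda,L).
\]
Let $L_J$ be the field of constants in $L$ of the $\partial_j$, $j\in J$.
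For $|J|\leq3$, the space $A(J)_\lambda$ already contains a full set of
solutions of $M_{J,\lambda}$. So (D1) and (D2) give
\begin{equation}\label{span}
\{u\in L:\ \Theta_{j,\lambda}u=0\text{ for }j\in J\}
=A(J)_\lambda\otimes_{K_J}L_J .
\end{equation}
Taking $J=\{i\}$, we see that $F_\lambda F_\mu\subset F_{\lambda+\mu}$.
Hence $F=\bigoplus_\lambda F_\lambda$ is a graded $\C$-algebra on which
$\Gamma$ acts. Since $L^\Gamma=K$, Lemma \ref{fields} gives
\begin{equation}\label{inv}
F^\Gamma=A.
\end{equation}

\subsection{The algebra of solutions}

\begin{prop}\label{F}
There is a graded isomorphism $F\cong R_\Lambda$.
\end{prop}

\begin{proof}
By (D1), $L\otimes_\C F_\lambda$ embeds in $\Hom_K(M_\lambda,L)$, with
$u\in F_\lambda$ going to $D\mapsto Du$. Filter it by declaring that a
functional has order at least $n$ if it kills all words of length less
than $n$. By the Leibniz rule, the product of $L\otimes F$ is dual to the
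coproduct of words. So the filtration is multiplicative, and by
Proposition \ref{pbw} and Section \ref{flag},
\[
\gr(L\otimes F)\subset L\otimes R_\Lambda
\]
as graded algebras. By (D3), equality holds in the chosen generating
degrees. These components generate $R_\Lambda$, so equality holds
throughout.

By Lemma \ref{rigid}, $F$ and $R_\Lambda$ become isomorphic over the
algebraic closure of $L$. In particular $F$ is finitely generated. The
graded isomorphisms $F\to R_\Lambda$ therefore form a nonempty scheme of
finite type over $\C$, and such a scheme has a $\C$-point.
\end{proof}

\begin{lemma}\label{generate}
The spaces $F_\lambda$ generate the field $L$.
\end{lemma}

\begin{proof}
Let $L'$ be the field of ratios $u/v$, with $u$ and $v$ in a common
$F_\lambda$. It contains $K$, and by Proposition \ref{F} we may identify
it with $\C(G/B)$. Given $\lambda$, choose $\mu$ such that $A_\mu$ and
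$A_{\lambda+\mu}$ are nonzero. Then
$F_\lambda A_\mu\subset F_{\lambda+\mu}\subset L'$, so
$F_\lambda\subset L'$.

By (D3), it remains to show that $L'$ is stable under each $\partial_i$.
If $\lambda_i=0$, then $\Theta_{i,\lambda}$ has order one, so $\partial_i$
kills the ratios of elements of $F_\lambda$. These ratios generate
$\C(G/P_i)$. Choose $z\in K$ with $\partial_iz\neq0$. Then $L'$ is
algebraic over $\C(G/P_i)(z)$, and $\partial_i$ maps this subfield into
$L'$. Hence $\partial_iL'\subset L'$.
\end{proof}

\subsection{The Galois group}
Unique factorization now enters once more.

\begin{prop}\label{char}
The group $\Gamma$ has no nontrivial characters.
\end{prop}

\begin{proof}
By (D3), it suffices to show that every eigenvector $u\in L^\times$ of
$\Gamma$ lies in $K$. Put $a_i=\partial_iu/u$, which lies in $K$.

Let $|J|\leq2$. By \eqref{span} and Lemma \ref{generate}, $L$ is the
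fraction field of the ring $\mathcal O=K\otimes_{K_J}L_J$. The ideal
$\{x\in\mathcal O:xu\in\mathcal O\}$ is nonzero and stable under the
$\partial_j$, $j\in J$. So $u\in\mathcal O$ by (D2). Expand $u$ in a basis
of $L_J$ over $K_J$, and let $c_J\in K^\times$ be a nonzero coefficient.
Then
\[
\partial_jc_J=a_jc_J\qquad(j\in J).
\]
In particular $c_J/c_j\in K_j$ for $j\in J$.

Let $p$ be a homogeneous prime of $A$, and suppose that $p\notin A^i$.
Then $p$ does not occur in the factorization of any element of
$K_i^\times$. If also $p\notin A^j$, then $p$ has the same exponent in
$c_i$, in $c_{\{i,j\}}$ and in $c_j$. We may therefore define $n_p$ to be
the exponent of $p$ in $c_i$, for any $i$ with $p\notin A^i$.

Put $c=\prod_pp^{n_p}$. For each $i$, all prime factors of $c/c_i$ lie in
$A^i$, so the $i$-th coordinate of $\deg c$ is zero. Thus $c\in K$, and
$c/c_i\in K_i$ for all $i$. It follows that every $\partial_i$ kills
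$u/c$. Hence $u\in\C c\subset K$.
\end{proof}

\begin{thm}\label{recognition}
Let $A$ be a finitely generated factorial $\C$-algebra graded by $P^+$,
with $A_0=\C$. If $A$ satisfies the local Weyl condition, then there is a
graded isomorphism
\[
A\cong\C[G/U]^{H'}
\]
for a closed subgroup $H'\subset G$ all of whose characters have finite
order.
\end{thm}

\begin{proof}
By \eqref{inv} and Proposition \ref{F}, we have $A\cong R_\Lambda^\Gamma$.
The quotient of the graded automorphism group of $R_\Lambda$ by $G/Z$ is a
torus (Section \ref{flag}). By Proposition \ref{char}, the image of
$\Gamma$ lies in $G/Z$. Let $H'$ be its preimage in $G$. Then
$\C[G/U]^{H'}=R_\Lambda^\Gamma$. The $|Z|$-th power of a character of $H'$
gives a character of $\Gamma$, and so it is trivial.
\end{proof}

\section{Branching algebras}

We return to the notation of the Introduction. Put $\hat G=G\times H$, and
embed $H$ in $\hat G$ as the graph of $\iota$. Then $\fB(\iota)$ is the
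ring of $H$-invariants in the flag algebra of $\hat G$. Let $Z$ be the
intersection of the graph with the centre of $\hat G$.

\subsection{Proof of the Main Theorem}

\begin{lemma}\label{free}
If $\iota$ satisfies the size condition, then $H/Z$ acts generically
freely on $\hat G/\hat P_J$ whenever $|J|\leq3$.
\end{lemma}

\begin{proof}
Let $n$ be the dimension of the complete flag variety of $\hat G$. A root
system of rank at most three has at most nine positive roots, so
$\dim\hat G/\hat P_J\geq n-9$.

Let $s\in H\setminus Z$. Then $\iota(s)$ is not central in $G$. Let $a$
and $b$ be the dimensions of the conjugacy classes of $\iota(s)$ in $G$
and of $s$ in $H$. The size condition says that $a-b\geq19$. The fixed
locus of $s$ in the complete flag variety has dimension $n-(a+b)/2$
(\cite{St}), and it maps onto the fixed locus in $\hat G/\hat P_J$. So the
points fixed by some $H$-conjugate of $s$ form a set of dimension at most
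\[
b+n-\frac{a+b}2<n-9 .
\]
Every nontrivial closed subgroup of $H/Z$ contains a nontrivial element
which is unipotent or of finite order, and such elements form countably
many conjugacy classes. So a very general point has trivial stabilizer.
The set of points with trivial stabilizer is constructible, and it
therefore contains a dense open set.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(a) By Lemma \ref{free} and Proposition \ref{model}, $\fB(\iota)$
satisfies the local Weyl condition for $\hat G$. By Lemma \ref{numerical},
so does $A$. Theorem \ref{recognition} gives a subgroup
$H'\subset G\times H$, with only characters of finite order, such that $A$
is the ring of $H'$-invariants in the flag algebra of $\hat G$.

Let $H''$ be the image of $H'$ in $H$. Since $A_{(0,\mu)}=0$ for
$\mu\neq0$, every vector in an $H$-module which is fixed by $H''$ is fixed
by $H$. By Chevalley's theorem, $H''$ is the stabilizer of a line in some
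$H$-module. A tensor power of this line is fixed pointwise by $H''$, and
hence by $H$. So $H''=H$.

Let $N=H'\cap G$. Then $H=H'/N$ acts on $(V_\lambda^*)^N$, and
\[
\dim(V_\lambda^*)^N=\sum_\mu\dim A_{(\lambda,\mu)}\cdot\dim V^H_\mu
=\dim V_\lambda
\]
for every $\lambda$. Hence $N=1$, and $H'$ is the graph of a homomorphism
$\iota':H\to G$. Thus $A\cong\fB(\iota')$. Equality of the Hilbert
functions says exactly that $\iota'$ is linearly equivalent to $\iota$.

(b) Two homomorphisms from $H$ to $\SL_n$, $\Sp_{2n}$ or $\Spin_{2n+1}$
are conjugate as soon as they give isomorphic $H$-modules on the defining
representation. In the diagonal case, each component of $\iota'$ is an
automorphism of $H$ fixing all irreducible representations, so it is
inner. In both cases $\iota'$ is conjugate to $\iota$.
\end{proof}

For $G=\Spin_{2n}$, the same argument with $\mathrm O_{2n}$-conjugacy
gives $A\cong\fB(\iota)$ after possibly interchanging the two spin
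coordinates of the grading.

\subsection{The classical groups}
Here subscripts denote the dimensions of the defining representations.

\begin{prop}\label{examples}
The size condition holds in the following cases.
\begin{enumerate}
\item[(i)] $\Spin_n\to\SL_n$, $\Sp_n\to\SL_n$, $\SL_n\to\Sp_{2n}$ and
$\SL_n\to\Spin_{2n}$, for $n\geq21$.
\item[(ii)] $G_p\times G_q\to G_{p+q}$, where $G_n$ is $\SL_n$, $\Sp_n$ or
$\Spin_n$, for $p,q\geq19$.
\item[(iii)] $\SL_p\times\SL_q\to\SL_{pq}$, for $p,q\geq5$.
\item[(iv)] The diagonal $H\to H^m$, for $H$ simple and
$(m-1)\rank H\geq10$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a$ be a non-scalar operator, and let $b$ be an invertible operator on
a space $W$. Putting $b$ in triangular form gives
\begin{equation}\label{rank}
\rank(a\otimes b-1)\geq\dim W.
\end{equation}

In (i), $\fg/\fh$ contains $S^2\C^n$ or $\Lambda^2\C^n$, up to a trivial
summand. An element which is not scalar on $\C^n$ is not scalar on some
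invariant plane $V'$. Both modules have $V'\otimes(\C^n/V')$ as a
subquotient, so \eqref{rank} gives codimension at least $n-2$. In (ii) and
(iii) we apply \eqref{rank} to the summands $\Hom(\C^p,\C^q)$ and
$\mathfrak{sl}_p\otimes\mathfrak{sl}_q$ respectively. In all three cases,
an element which is central in $H$ but not in $G$ acts on the summand
named by a scalar different from $1$.

In (iv), $\fg/\fh=\fh^{m-1}$, and a noncentral conjugacy class in a simple
group has dimension at least twice the rank.
\end{proof}

Take $H$ to be a spin or symplectic group and $m=\ell+1$ in (iv). Retain
the components in which the first highest weight is a Young diagram with
at most $k$ rows, and the other $\ell$ are diagrams with one row. In the
stable range, this subalgebra is the Pieri algebra of \cite{KL}. So when
$\ell\cdot\rank H\geq10$, its ring structure is determined by the tensor
product multiplicities of $H$ in the sense of the Main Theorem, both
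inside and outside the stable range.

\medskip
The Hilbert function is constant in a flat graded family over a connected
base. We therefore obtain a converse to the degeneration theorems.

\begin{cor}
Let $\iota$ satisfy the size condition, and assume either that $H=1$ or
that $\iota$ is as in part {\rm(b)} of the Main Theorem. Let $\fB_0$ be
any flat graded degeneration of $\fB(\iota)$. Then $\fB(\iota)$ is the
only finitely generated factorial algebra which is a flat graded
deformation of $\fB_0$.

In particular, the Hibi ring of Gelfand--Tsetlin patterns for $\SL_n$,
graded by the top row, has exactly one such deformation, namely the flag
algebra.
\end{cor}

\end{document}
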